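\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ket}[1]{|#1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title{The atom loss functional of the Lieb--Liniger gas at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rate at which local $K$-body losses change the distribution of rapidities in the repulsive Lieb--Liniger gas. This loss functional, introduced by Bouchoule, Doyon and Dubail, has been known in full only for the ideal and the impenetrable gas. For every coupling and every $K$, we express its Stieltjes transform as a factorially convergent series of multiple integrals over the distribution of rapidities. For an arbitrary Bethe state on a finite ring, the same series is exact up to an error exponentially small in the length. The proof rests on a symmetrization relation, which evaluates the action of a string of transfer matrices on a Bethe state with $K$ atoms removed.
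\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stationary states of the one-dimensional Bose gas with contact repulsion \cite{LL} are described by a distribution of rapidities $\rho$ \cite{YY}, which is conserved by the Hamiltonian dynamics. In cold atom experiments it changes nevertheless, because atoms are lost in groups of $K=1$, $2$ or $3$. When the loss constant $\Gamma$ is small, the gas is expected to pass through a sequence of generalized Gibbs ensembles \cite{LLR}, according to a kinetic equation
\begin{equation}\label{kinetic}
\partial_t\rho=-\Gamma F[\rho].
\end{equation}
Bouchoule, Doyon and Dubail \cite{BDD} wrote the \emph{loss functional} $F$ as an infinite sum of squared form factors and posed the problem of determining it. They found $F$ for the ideal gas and for the impenetrable gas. At finite coupling they evaluated it by a Monte Carlo method, using the form factors of \cite{PC}.

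The exact information available at finite coupling concerns particular features of $F$. Its integral is given by the local $K$-body correlation function, computed in \cite{P,BPC}. Its second moment, the energy loss, was found by Hutsalyuk and Pozsgay \cite{HP}, and its tail at large rapidity by Bouchoule and Dubail \cite{BD}. Complete formulas, such as those of \cite{RRKD}, are confined to models that map to free particles. The obstacle is explained in \cite{HP}: the conserved charges come from the logarithmic derivative of the transfer matrix, and for the repulsive gas no asymptotic inverse of the transfer matrix is known.

In this paper we determine $F$ for all couplings, all $K$ and all Bethe states, see Theorems \ref{finite} and \ref{limit}. No inverse is needed. The product of $n$ transfer matrices along a string is, up to small terms, a polynomial in $n$, and its derivative at $n=0$ generates the charges. We evaluate this polynomial by means of a symmetrization relation, see Proposition \ref{symm}. The resulting series converges without any assumption on the size of the coupling or of the density.

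Several ingredients are known. Strings of transfer matrices go back to the fusion procedure \cite{KRS}, and \cite{HP} suggested reaching higher charges through products of transfer matrices. The action of such products on Bethe vectors, at generic points, was computed by Kitanine, Maillet, Slavnov and Terras \cite{KMST}. The passage from scalar products to multiple integrals follows \cite{KMT,P}, and the extraction of a Cauchy determinant in Appendix \ref{appa} is a device used in \cite{KKMST}.

\section{Preliminaries}

We consider $N$ bosons on a ring of length $L$, with the Hamiltonian
\[
H=-\sum_{j=1}^N\partial_{y_j}^2+2c\sum_{j<l}\delta(y_j-y_l),\qquad c>0 .
\]
Set
\[
g(x,y)=\frac{\rmi c}{x-y},\qquad f(x,y)=1+g(x,y),\qquad
\varphi(x)=\frac{2c}{x^2+c^2}.
\]
When an argument of $f$ is a set, the product over its elements is understood. For $\nu=\{\nu_1,\dots,\nu_N\}$ and $I\subset\{1,\dots,N\}$ we write $\nu_I=\{\nu_j:j\in I\}$, we denote by $\bar I$ the complement of $I$, and we put $Q_\nu(z)=\prod_j(z-\nu_j)$. Thus $f(z,\nu)=Q_\nu(z+\rmi c)/Q_\nu(z)$. We shall use the identity
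\begin{equation}\label{factorial}
\sum_{\sigma\in S_m}\prod_{j<l}f(x_{\sigma_j},x_{\sigma_l})=m!\,,
\end{equation}
which holds because the left-hand side has no poles and tends to $m!$ when the variables are far apart.

For distinct complex $\nu_1,\dots,\nu_N$, the Bethe vector $\ket{\nu}$ is the symmetric function on $[0,L]^N$ given, for $y_1\leq\dots\leq y_N$, by
\begin{equation}\label{wave}
\frac{1}{\sqrt{N!}}\sum_{\sigma\in S_N}\prod_{j<l}f(\nu_{\sigma_j},\nu_{\sigma_l})
\prod_{j=1}^N\rme^{\rmi\nu_{\sigma_j}y_j}.
\end{equation}
The field operator at the origin acts by $(\Psi\psi)(y_2,\dots,y_N)=\sqrt N\,\psi(0,y_2,\dots,y_N)$. From \eqref{wave} and \eqref{factorial},
\begin{equation}\label{PsiK}
\Psi^K\ket{\nu}=K!\sum_{|I|=K}f(\nu_I,\nu_{\bar I})\,\ket{\nu_{\bar I}}.
\end{equation}

We call $\lambda$ a \emph{Bethe set} if its elements are real, distinct, and satisfy
\begin{equation}\label{bethe}
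\rme^{\rmi\lambda_jL}f(\lambda\setminus\lambda_j,\lambda_j)=f(\lambda_j,\lambda\setminus\lambda_j),
\qquad j=1,\dots,N.
\end{equation}
By the theorem of Dorlas \cite{D}, the corresponding vectors form an orthogonal basis of the $N$-particle space. For $\Im z>0$, let $\tau(z)$ be the bounded operator which is diagonal in this basis, with eigenvalues
\[
\tau(z|\lambda)=f(z,\lambda)+\rme^{\rmi zL}f(\lambda,z).
\]
This is the usual transfer matrix multiplied by $\rme^{\rmi zL/2}$. We need two standard results of the algebraic Bethe ansatz.

\begin{proposition}[\cite{KBI}, Chapter VII]
For distinct $z,\nu_1,\dots,\nu_N$,
\begin{multline}\label{action}
\tau(z)\ket{\nu}=\tau(z|\nu)\ket{\nu}\\
+\sum_{j=1}^N g(\nu_j,z)\big[f(\nu_j,\nu\setminus\nu_j)
-\rme^{\rmi\nu_jL}f(\nu\setminus\nu_j,\nu_j)\big]\,
\ket{(\nu\setminus\nu_j)\cup\{z\}}.
\end{multline}
\end{proposition}

\begin{proposition}[\cite{S,K}]
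For a Bethe set $\lambda$ and a generic set $\nu$, both of size $N$,
\begin{equation}\label{slavnov}
\langle\lambda|\nu\rangle=\frac{1}{c^{N}}\,
\frac{\det[\partial\tau(\nu_l|\lambda)/\partial\lambda_j]}{\det[1/(\nu_l-\lambda_j)]},
\qquad
\langle\lambda|\lambda\rangle=\prod_{j\neq l}f(\lambda_j,\lambda_l)\,\det G,
\end{equation}
where the Gaudin matrix is
\begin{equation}\label{gaudin}
G_{jl}=D_j\delta_{jl}-\varphi(\lambda_j-\lambda_l),\qquad
D_j=L+\sum_{m=1}^N\varphi(\lambda_j-\lambda_m).
\end{equation}
\end{proposition}

From now on $K\geq1$ is fixed. A function $h$ on $\R$ is called \emph{tame} if it is continuous and $h(x)=O(1+|x|^{K-1})$. A positive measure $\rho$ on $\R$ is \emph{admissible} if it integrates all tame functions, and $\rho'\to\rho$ means convergence of the integrals of all tame functions. For $K=1$ these are just finite measures and weak convergence.

Given an admissible $\rho$ and a tame $h$, define $\hat h$ by the linear equation
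\begin{equation}\label{dress}
\hat h(x)+\int\varphi(x-y)\big(\hat h(x)-\hat h(y)\big)\rho(\rmd y)=h(x).
\end{equation}
In the notation of generalized hydrodynamics, $\hat h=h^{\mathrm{dr}}/1^{\mathrm{dr}}$. Note that $\hat 1=1$.

\begin{lemma}\label{dressing}
Let $d(x)=1+\int\varphi(x-y)\rho(\rmd y)$. Equation \eqref{dress} has a unique solution for which $\hat h-h/d$ is bounded. If $\rho'\to\rho$, the solutions converge locally uniformly.
\end{lemma}

\begin{proof}
The equation reads $\hat h=h/d+\mathcal K\hat h$, where
\[
\mathcal K\psi(x)=\frac1{d(x)}\int\varphi(x-y)\psi(y)\rho(\rmd y).
\]
If $\rho(\R)\leq M$, then $d\leq1+2M/c$, so the norm of $\mathcal K$ on bounded functions is at most
\begin{equation}\label{q}
q=\frac{2M}{c+2M}<1 .
\end{equation}
The function $\mathcal K(h/d)$ is bounded, hence the Neumann series converges geometrically. As $\varphi$ is bounded and Lipschitz, each term of the series converges locally uniformly when $\rho'\to\rho$.
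\end{proof}

For a set $\lambda$ of distinct real numbers, let $\rho_\lambda=L^{-1}\sum_j\delta_{\lambda_j}$. Comparing \eqref{dress} with \eqref{gaudin}, we see that for $\rho=\rho_\lambda$
\begin{equation}\label{inverse}
\sum_l(G^{-1})_{jl}\,h(\lambda_l)=L^{-1}\hat h(\lambda_j).
\end{equation}

\section{The loss functional}

Losses are described by the Lindblad equation with jump operators $\sqrt\Gamma\,\Psi(y)^K$, $y\in[0,L]$. In the state with Bethe set $\lambda$, the mean of $L^{-1}\sum_jh(\lambda_j)$ then changes at the rate $-\Gamma F_\lambda[h]$, where \cite{BDD}
\begin{equation}\label{defF}
F_\lambda[h]=\sum_\mu w_\mu\bigg(\sum_{j=1}^Nh(\lambda_j)-\sum_{l=1}^{N-K}h(\mu_l)\bigg),
\qquad
w_\mu=\frac{|\langle\mu|\Psi^K|\lambda\rangle|^2}{\langle\mu|\mu\rangle\langle\lambda|\lambda\rangle}.
\end{equation}
The sum runs over all Bethe sets $\mu$ of size $N-K$. It converges for bounded $h$, since $\sum_\mu w_\mu=\|\Psi^K\ket\lambda\|^2/\langle\lambda|\lambda\rangle$. The functional in \eqref{kinetic} is the thermodynamic limit of $F_\lambda$; the normalization in \cite{BDD} differs by a power of the density. We study the Stieltjes transform
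\[
\mathcal F_\lambda(v)=F_\lambda\Big[x\mapsto\frac1{v-x}\Big],\qquad \Im v>0 .
\]

To state the result, introduce the string of points and the functions
\[
z_a=v+\rmi ac,\qquad e_a(x)=\frac{\rmi c}{z_a-x}.
\]
For $k\geq0$ we always write $p=K+k$. For $x=(x_1,\dots,x_p)$, put
\[
\Delta(x)=\prod_{j<l}\frac{(x_j-x_l)^2}{(x_j-x_l)^2+c^2}=\prod_{j\neq l}\frac1{f(x_j,x_l)}.
\]
Let $\gamma_0=1$ and, for $k\geq1$,
\begin{multline}\label{gamma}
\gamma_k(x)=k!\sum(-1)^{|I_3|}\,
f(x_{I_1},x_{I_2})\,f(x_{I_1},x_{I_3})\,f(x_{I_2},x_{I_3})\\
\times\prod_{j\in I_1}e_0(x_j)\prod_{j\in I_3}e_{k-1}(x_j),
\end{multline}
where the sum is over all decompositions $\{1,\dots,p\}=I_1\sqcup I_2\sqcup I_3$ with $|I_2|=K$. Denote by $[h_1,\dots,h_p]$ the determinant $\det[h_a(x_j)]$. Given an admissible $\rho$, we define
\begin{equation}\label{R}
R_k(x)=\frac{\big[\hat e_0-\hat e_1,\dots,\hat e_{k-1}-\hat e_k,\ \hat 1,\hat x,\dots,\widehat{x^{K-1}}\big]}
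{\big[e_0,\dots,e_{k-1},\ 1,x,\dots,x^{K-1}\big]}
\end{equation}
and
\begin{equation}\label{T}
T_k(x;v)=\frac{(K!)^2}{c^k}\,\gamma_k(x)\,\Delta(x)\,R_k(x)\prod_{j=1}^p\frac{z_k-x_j}{v-x_j}.
\end{equation}
The denominator in \eqref{R} is a Cauchy--Vandermonde determinant:
\begin{equation}\label{CV}
\big[e_{a_1},\dots,e_{a_k},1,\dots,x^{K-1}\big]
=\pm(\rmi c)^k\,\frac{\prod_{r<s}(z_{a_r}-z_{a_s})\prod_{j<l}(x_l-x_j)}{\prod_{r,j}(z_{a_r}-x_j)} .
\end{equation}
The function $\gamma_k$ is symmetric, so its apparent simple poles at $x_j=x_l$ cancel. Therefore $T_k$ is a continuous symmetric function on $\R^p$, which vanishes when two variables coincide.

The series representing the loss functional is
\begin{multline}\label{Phi}
\Phi[\rho](v)=\frac1{K!}\int T_0(x)\sum_{j=1}^K\frac1{v-x_j}\;\rho^{\otimes K}(\rmd x)\\
+\frac{\rmi}{c}\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k\,(K+k)!}\int T_k(x;v)\,\rho^{\otimes(K+k)}(\rmd x).
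\end{multline}
Here $T_0$ does not depend on $v$, and $\frac1{K!}\int T_0\,\rmd\rho^{\otimes K}$ is Pozsgay's multiple integral \cite{P} for the local correlation function $\langle\Psi^{\dagger K}\Psi^K\rangle$. Convergence of the series is ensured by the following estimate.

\begin{proposition}\label{bound}
For $M,\eta>0$ there is a constant $C=C(c,K,M,\eta)$ such that
\[
|T_k(x;v)|\leq C^{k+1}
\]
for all $k\geq0$, $x\in\R^p$, $\Im v\geq\eta$, and all admissible $\rho$ with $\rho(\R)\leq M$.
\end{proposition}

The proof is given in Appendix \ref{appa}. It follows that the $k$-th term of \eqref{Phi} is at most $C^{k+1}/k!$, with a larger $C$. In particular, $\Phi[\rho]$ is holomorphic in the upper half-plane and bounded for $\Im v\geq\eta$. Our main results are the following two theorems.

\begin{theorem}\label{finite}
For $M,\eta>0$ there is a constant $C=C(c,K,M,\eta)$ such that, for every $L>0$ and every Bethe set $\lambda$ of size $K\leq N\leq ML$,
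\[
\big|\mathcal F_\lambda(v)-\Phi[\rho_\lambda](v)\big|\leq CN\,\rme^{-L(\Im v-\eta)},\qquad \Im v\geq\eta .
\]
\end{theorem}

\begin{theorem}\label{limit}
Consider any sequence of Bethe sets with $L\to\infty$ and $\rho_\lambda\to\rho$. Then
\[
\mathcal F_\lambda(v)\longrightarrow\Phi[\rho](v),\qquad \Im v>0 .
\]
Moreover, let $h$ be real on $\R$, and holomorphic and $O(|x|^{-2})$ at infinity in a neighbourhood of a strip $|\Im x|\leq\eta$. Then
\begin{equation}\label{test}
F_\lambda[h]\longrightarrow-\frac1\pi\,\Im\int_\R h(x+\rmi\eta)\,\Phi[\rho](x+\rmi\eta)\,\rmd x .
\end{equation}
\end{theorem}

Thus the loss functional depends on the state only through $\rho$, and
\[
F[\rho](x)=-\pi^{-1}\Im\Phi[\rho](x+\rmi0)
\]
in the sense of \eqref{test}. The test functions include the Gaussians used in \cite{BDD}. By the uniform bounds above, the same limit holds for mixtures of Bethe states of bounded density in which $\rho_\lambda\to\rho$ in probability.

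As an illustration, take $K=1$. Then $T_0=1$ and $\gamma_1=2e_0(x_1)e_0(x_2)$, so the first two terms of \eqref{Phi} are
\begin{equation}\label{S}
S(v)=\int\frac{\rho(\rmd x)}{v-x}
\end{equation}
and, with $u=e_0-e_1$,
\begin{equation}\label{second}
-\frac1c\iint\frac{(z_1-x)(z_1-y)}{(v-x)(v-y)}\,
\frac{(x-y)\big(\hat u(x)-\hat u(y)\big)}{(x-y)^2+c^2}\,\rho(\rmd x)\rho(\rmd y).
\end{equation}
In Appendix \ref{appb} we show that these two terms reproduce the formula of \cite{BDD} for the impenetrable gas, and we compute the first correction to it.

\section{Symmetrization relations}

For symmetric functions $A$ of $r$ variables and $B$ of $s$ variables, let
\begin{equation}\label{shuffle}
(A*B)(x_1,\dots,x_{r+s})=\sum_{|I|=r}A(x_I)\,B(x_{\bar I})\,f(x_I,x_{\bar I}).
\end{equation}
This is an associative product, the rational form of the shuffle product of Feigin and Odesskii \cite{FO}. In this section, powers are taken with respect to $*$. By \eqref{factorial}, $e_a^m=m!\prod_je_a(x_j)$. Denoting by $\mathbf 1_K$ the constant function $1$ of $K$ variables, we can write \eqref{gamma} as
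\begin{equation}\label{gamma2}
\gamma_k=\sum_{m=0}^k(-1)^{k-m}\binom km\,e_0^m*\mathbf 1_K*e_{k-1}^{k-m}.
\end{equation}

\begin{lemma}\label{adjacent}
Let $A=e_a$ and $B=e_{a+1}$. For all $m\geq0$,
\[
(m+1)\,A*B^m=A^{m+1}+mB^{m+1},\qquad
(m+1)\,A^m*B=mA^{m+1}+B^{m+1}.
\]
\end{lemma}

\begin{proof}
Put $X=(z_a-x_1)/(\rmi c)$ and $Y=(z_a-x_2)/(\rmi c)$. Then
\[
A*B=\frac1{Y-X}\bigg[\frac{Y-X+1}{X(Y+1)}-\frac{X-Y+1}{Y(X+1)}\bigg]
=\frac1{XY}+\frac1{(X+1)(Y+1)} .
\]
This says that $2A*B=A^2+B^2$, or $A*(B-A)=(B-A)*B$. Hence all terms of the telescoping sum
\[
B^{m+1}-A^{m+1}=\sum_{j=0}^mA^j*(B-A)*B^{m-j}
\]
are equal. Replacing each of them by the first one, or by the last one, gives the two relations.
\end{proof}

For a number $n$, introduce the functions of one variable
\begin{equation}\label{alpha}
\alpha_a(x)=\frac{\rmi c\,(z_n-x)}{(z_a-x)(z_{a+1}-x)}=(n-a)\,e_a(x)-(n-a-1)\,e_{a+1}(x).
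\end{equation}
Let $\gamma_k^+$ denote $\gamma_k$ with $v$ replaced by $v+\rmi c$, that is, with every $e_a$ replaced by $e_{a+1}$.

\begin{proposition}\label{symm}
For all $k\geq0$ and all $n$,
\begin{equation}\label{relation}
(k+1)\big(\alpha_0*\gamma_k^+-\gamma_k^+*\alpha_k\big)=n\,\gamma_{k+1}-(n-k-1)\,\gamma_{k+1}^+ .
\end{equation}
\end{proposition}

\begin{proof}
For $0\leq m\leq k+1$, set
\[
W_m(a,b)=(-1)^{k+1-m}\binom{k+1}m\,e_a^m*\mathbf 1_K*e_b^{k+1-m}.
\]
Then $\gamma_{k+1}=\sum_mW_m(0,k)$ and $\gamma_{k+1}^+=\sum_mW_m(1,k+1)$. Lemma \ref{adjacent} gives
\begin{align*}
(m+1)\,\alpha_0*e_1^m&=n\,e_0^{m+1}-(n-m-1)\,e_1^{m+1},\\
(j+1)\,e_k^j*\alpha_k&=(n-k+j)\,e_k^{j+1}-(n-k-1)\,e_{k+1}^{j+1}.
\end{align*}
We apply these formulas, with $j=k-m$, to the terms of
\[
\gamma_k^+=\sum_{m=0}^k(-1)^{k-m}\binom km\, e_1^m*\mathbf 1_K*e_k^{k-m},
\]
and obtain
\begin{align*}
(k+1)\,\alpha_0*\gamma_k^+&=\sum_{m=1}^{k+1}\big[nW_m(0,k)-(n-m)W_m(1,k)\big],\\
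-(k+1)\,\gamma_k^+*\alpha_k&=\sum_{m=0}^{k}\big[(n-m)W_m(1,k)-(n-k-1)W_m(1,k+1)\big].
\end{align*}
Add the two lines. The terms $W_m(1,k)$ with $1\leq m\leq k$ cancel. The remaining ones, $W_0(1,k)=W_0(0,k)$ and $W_{k+1}(1,k)=W_{k+1}(1,k+1)$, complete the two sums in the right-hand side of \eqref{relation}.
\end{proof}

\section{From transfer matrices to the loss functional}

We now prove Theorems \ref{finite} and \ref{limit}. We first act with a string of transfer matrices on $\Psi^K\ket\lambda$, then take the scalar product with the same vector, and finally differentiate with respect to the length of the string.

Fix $L$, $\eta$ and a Bethe set $\lambda$, and take $\rho=\rho_\lambda$. We write $\simeq$ for equality up to terms which are $O(|v|^a\rme^{-L\Im v})$ in the half-plane $\Im v\geq\eta$, for some $a$. For vectors, the estimate is meant in norm. The implied constants may depend on $L$, $\eta$, $\lambda$ and the integer $n$ below; uniformity will be recovered at the end. We abbreviate $Q_I=Q_{\lambda_I}$.

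\begin{proposition}\label{string}
For every integer $n\geq0$,
\begin{equation}\label{stringaction}
\tau(z_0)\cdots\tau(z_{n-1})\,\Psi^K\ket\lambda\simeq
K!\sum_{k=0}^{N-K}\binom nk\sum_{|I|=K+k}\gamma_k(\lambda_I)\,V_I,
\end{equation}
where
\[
V_I=f(\lambda_I,\lambda_{\bar I})\,\frac{Q_{\bar I}(z_n)}{Q_{\bar I}(z_k)}\,
\ket{\lambda_{\bar I}\cup\{z_0,\dots,z_{k-1}\}}.
\]
\end{proposition}

\begin{proof}
We use induction in $n$. The case $n=0$ is \eqref{PsiK}. For $n\geq1$, the induction hypothesis at the point $v+\rmi c$ expresses $\tau(z_1)\cdots\tau(z_{n-1})\Psi^K\ket\lambda$ as a combination, with coefficients $K!\binom{n-1}k\gamma_k^+(\lambda_I)$, of the vectors
\[
V_I^+=f(\lambda_I,\lambda_{\bar I})\,\frac{Q_{\bar I}(z_n)}{Q_{\bar I}(z_{k+1})}\,
\ket{\lambda_{\bar I}\cup s},\qquad s=\{z_1,\dots,z_k\}.
\]
The operator $\tau(z_0)$, these vectors, and all coefficients are bounded for $\Im v\geq\eta$. We may therefore apply \eqref{action} and discard every term containing a factor $\rme^{\rmi z_aL}$. We claim that
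\begin{equation}\label{step}
\tau(z_0)V_I^+\simeq V_I+\sum_{j\in\bar I}
\big[\alpha_0(\lambda_j)f(\lambda_j,\lambda_I)-\alpha_k(\lambda_j)f(\lambda_I,\lambda_j)\big]V_{I\cup\{j\}}.
\end{equation}

Consider first the terms of \eqref{action} in which no $\lambda_j$ is replaced. If $k=0$, there is only the diagonal term. Its coefficient is $Q_{\bar I}(z_1)/Q_{\bar I}(z_0)$, and it gives $V_I$. If $k\geq1$, then, since $f(z_a,z_{a+1})=0$, the diagonal term vanishes, and so do the terms replacing $z_1,\dots,z_{k-1}$. The term replacing $z_k$ has the coefficient
\[
g(z_k,z_0)\,f(z_k,\lambda_{\bar I})\prod_{a=1}^{k-1}f(z_k,z_a)
=\frac1k\cdot\frac{Q_{\bar I}(z_{k+1})}{Q_{\bar I}(z_k)}\cdot k,
\]
and again gives $V_I$.

Now let $j\in\bar I$ and $J=I\cup\{j\}$. We multiply the coefficient of the term replacing $\lambda_j$ by $f(\lambda_I,\lambda_{\bar I})=f(\lambda_I,\lambda_j)f(\lambda_I,\lambda_{\bar J})$, and eliminate $\rme^{\rmi\lambda_jL}$ using \eqref{bethe}. The result is
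\[
f(\lambda_J,\lambda_{\bar J})\,g(\lambda_j,z_0)
\big[f(\lambda_I,\lambda_j)f(\lambda_j,s)-f(\lambda_j,\lambda_I)f(s,\lambda_j)\big].
\]
The products over the string telescope:
\[
f(\lambda_j,s)=\frac{z_0-\lambda_j}{z_k-\lambda_j},\qquad
f(s,\lambda_j)=\frac{z_{k+1}-\lambda_j}{z_1-\lambda_j}.
\]
Including the factor $(z_n-\lambda_j)/(z_{k+1}-\lambda_j)$, which comes from the ratio of the polynomials $Q_{\bar I}$, and recalling \eqref{alpha}, we get \eqref{step}.

It remains to collect the terms. Apart from the common factor $K!$, the coefficient of $V_I$ with $|I|=K$ is $1$. By \eqref{step} and \eqref{shuffle}, the coefficient of $V_J$ with $|J|=K+k+1$ is the value at $\lambda_J$ of
\[
\binom{n-1}{k+1}\gamma_{k+1}^++\binom{n-1}k\big(\alpha_0*\gamma_k^+-\gamma_k^+*\alpha_k\big).
\]
By Proposition \ref{symm}, this function equals $\binom n{k+1}\gamma_{k+1}$.
\end{proof}

The second step is the evaluation of the scalar products.

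\begin{lemma}\label{pairing}
For $|I|=K+k=p$,
\begin{equation}\label{pair}
K!\,\gamma_k(\lambda_I)\,\frac{\langle\Psi^K\lambda|V_I\rangle}{\langle\lambda|\lambda\rangle}
\simeq\frac1{L^p}\,\frac{Q_{\bar I}(z_n)}{Q_{\bar I}(v)}\,T_k(\lambda_I;v).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{slavnov}, multiply the columns with $l\in\bar I$ of both determinants by $\nu_l-\lambda_l$, and let $\nu_l\to\lambda_l$. In the denominator these columns become unit vectors. In the numerator, by \eqref{bethe}, they tend to $c\,f(\lambda_l,\lambda\setminus\lambda_l)\,G_{jl}$. Denote the remaining parameters by $\xi_1,\dots,\xi_p$. Cramer's rule for minors gives
\begin{equation}\label{partial}
\frac{\langle\lambda|\lambda_{\bar I}\cup\xi\rangle}{\langle\lambda|\lambda\rangle}
=\frac{\Delta(\lambda_I)}{c^p\,f(\lambda_I,\lambda_{\bar I})}\,
\frac{\det_{j\in I,\,a}\big[(G^{-1}t_a)_j\big]}{\det_{j\in I,\,a}\big[1/(\xi_a-\lambda_j)\big]},
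\end{equation}
where
\[
(t_a)_j=\frac{\partial\tau(\xi_a|\lambda)}{\partial\lambda_j}
=\frac{\rmi c\,f(\xi_a,\lambda)}{(\xi_a-\lambda_j)(\xi_a+\rmi c-\lambda_j)}+O\big(\rme^{-L\Im\xi_a}\big).
\]

For any continuous symmetric function $\psi$, formula \eqref{wave} shows that
\[
\lim_{\xi\to+\rmi\infty}\frac\xi\rmi\,\langle\psi|\nu\cup\{\xi\}\rangle=\langle\Psi\psi|\nu\rangle .
\]
Indeed, the terms in which $\xi$ is attached to $y_1$ give the stated limit, and the other terms contribute $O(\xi^{-2})$ to the scalar product. We take this limit successively in the last $K$ parameters of \eqref{partial}. After $m$ of these limits have been taken, the next column matters only modulo polynomials in $x=\lambda_j$ of degree less than $m$. Modulo such polynomials,
\[
\frac{1}{(\xi-x)(\xi+\rmi c-x)}\sim\frac{(m+1)\,x^m}{\xi^{m+2}},\qquad
\frac1{\xi-x}\sim\frac{x^m}{\xi^{m+1}}.
\]
So the $K$ limits produce the columns $1,x,\dots,x^{K-1}$ in both determinants, and the factor $K!\,c^K$.

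Now set the first $k$ parameters equal to $z_0,\dots,z_{k-1}$. The column of the numerator corresponding to $z_a$ is $f(z_a,\lambda)(e_a-e_{a+1})/(\rmi c)$, up to an exponentially small term, and that of the denominator is $e_a/(\rmi c)$. By \eqref{CV}, the reciprocal of the denominator is a polynomial in $v$. Using \eqref{inverse}, we find
\[
\frac{\langle\Psi^K\lambda|\lambda_{\bar I}\cup\{z_0,\dots,z_{k-1}\}\rangle}{\langle\lambda|\lambda\rangle}
\simeq\frac{K!}{c^kL^p}\,\frac{Q_\lambda(z_k)}{Q_\lambda(v)}\,
\frac{\Delta(\lambda_I)R_k(\lambda_I)}{f(\lambda_I,\lambda_{\bar I})}.
\]
Together with the definitions of $V_I$ and $T_k$, this is \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Uniformly over Bethe sets $\mu$ of size $N-K$, we have
\[
\tau(z_0|\mu)\cdots\tau(z_{n-1}|\mu)\simeq\frac{Q_\mu(z_n)}{Q_\mu(v)}.
\]
Take the scalar product of \eqref{stringaction} with $\Psi^K\ket\lambda$. Completeness of the Bethe vectors and Lemma \ref{pairing} give
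\begin{equation}\label{ratio}
\sum_\mu w_\mu\frac{Q_\mu(v+\rmi nc)}{Q_\mu(v)}\simeq
\sum_{k=0}^{N-K}\binom nk\frac1{L^{K+k}}\sum_{|I|=K+k}
\frac{Q_{\bar I}(v+\rmi nc)}{Q_{\bar I}(v)}\,T_k(\lambda_I;v)
\end{equation}
for every integer $n\geq0$. At $n=0$ neither side depends on $v$, so
\begin{equation}\label{gK}
\sum_\mu w_\mu=\frac1{L^K}\sum_{|I|=K}T_0(\lambda_I).
\end{equation}

Both sides of \eqref{ratio} are polynomials in $n$ of degree at most $N-K$. The derivative of such a polynomial at $n=0$ is a fixed linear combination of its values at $n=0,\dots,N-K$. Hence \eqref{ratio} may be differentiated at $n=0$. Since the derivative of $\binom nk$ there is $(-1)^{k-1}/k$ for $k\geq1$, we obtain
\begin{multline*}
\sum_\mu w_\mu\sum_l\frac1{v-\mu_l}\simeq
\frac1{L^K}\sum_{|I|=K}T_0(\lambda_I)\sum_{j\in\bar I}\frac1{v-\lambda_j}\\
+\frac1{\rmi c}\sum_{k=1}^{N-K}\frac{(-1)^{k-1}}{k\,L^{K+k}}\sum_{|I|=K+k}T_k(\lambda_I;v).
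\end{multline*}
Subtract this from \eqref{gK} multiplied by $\sum_j(v-\lambda_j)^{-1}$. As $T_k$ is symmetric and vanishes at coinciding arguments, the result is
\begin{equation}\label{almost}
\mathcal F_\lambda(v)\simeq\Phi[\rho_\lambda](v).
\end{equation}

To make the error uniform, consider the function
\[
\mathcal E(v)=\rme^{-\rmi vL}\big(\mathcal F_\lambda(v)-\Phi[\rho_\lambda](v)\big).
\]
It is holomorphic in the upper half-plane and, by \eqref{almost}, polynomially bounded for $\Im v\geq\eta$. By \eqref{gK} and Proposition \ref{bound}, both $\sum_\mu w_\mu$ and $|\Phi[\rho_\lambda](v)|$ are bounded there by a constant depending only on $c,K,M,\eta$. By \eqref{defF}, $|\mathcal F_\lambda(v)|\leq2N\eta^{-1}\sum_\mu w_\mu$. Thus $|\mathcal E(v)|\leq CN\rme^{L\eta}$ on the line $\Im v=\eta$, with $C=C(c,K,M,\eta)$. The Phragm\'en--Lindel\"of principle extends this bound to the half-plane $\Im v\geq\eta$, which proves the theorem.
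\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The densities $N/L$ are bounded. By Theorem \ref{finite}, the difference $\mathcal F_\lambda-\Phi[\rho_\lambda]$ tends to zero uniformly on each horizontal line in the upper half-plane (if $N<K$, both terms vanish). By Lemma \ref{dressing}, the functions $T_k$ built from $\rho_\lambda$ converge locally uniformly to those built from $\rho$. They are uniformly bounded by Proposition \ref{bound}, and $\rho_\lambda^{\otimes p}$ converges weakly to $\rho^{\otimes p}$. So each term of \eqref{Phi} converges. The bound $C^{k+1}/k!$ on the terms then gives $\Phi[\rho_\lambda](v)\to\Phi[\rho](v)$.

For $h$ as in the statement and real $y$, Cauchy's formula reads
\[
h(y)=-\frac1\pi\,\Im\int_\R\frac{h(x+\rmi\eta)}{x+\rmi\eta-y}\,\rmd x .
\]
We insert it in \eqref{defF}. The functions $\mathcal F_\lambda$ are uniformly bounded on the line $\Im v=\eta$, so \eqref{test} follows by dominated convergence.
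\end{proof}

To summarize, formula \eqref{Phi} gives the right-hand side of the kinetic equation \eqref{kinetic} at arbitrary repulsion. Each term requires only the solution of the linear equation \eqref{dress} for finitely many rational functions. We have not addressed the derivation of \eqref{kinetic} itself from the Lindblad dynamics in the limit $\Gamma\to0$. We also do not know whether the integrals in \eqref{Phi} factorize, as those for the local correlation functions do \cite{P,BPC}.

\appendix

\section{Proof of Proposition \ref{bound}}\label{appa}

Put
\[
\omega(x)=1+\frac{kc}{|v-x|}.
\]
We first show that, for distinct real $x_1,\dots,x_p$,
\begin{equation}\label{first}
|T_k(x;v)|\leq C_0^{k+1}\,c^{-k}\,|\gamma_k(x)|\,\Delta(x)\prod_{j=1}^p\omega(x_j),
\end{equation}
where $C_0$ depends on $c,K,M,\eta$, and can be chosen independent of $c$ for $c\geq1$.

Any admissible $\rho$ is a limit of measures $\rho_\lambda$, with $L\to\infty$ and with sets $\lambda$ of distinct real numbers containing $x_1,\dots,x_p$. By Lemma \ref{dressing}, after increasing $M$ by one, it suffices to treat $\rho=\rho_\lambda$ and $x=\lambda_I$, with $N\leq ML$. The Bethe equations are not used here. Write $G=D-B$, where $D$ is the diagonal matrix with entries $D_j$ and $B_{jl}=\varphi(\lambda_j-\lambda_l)$.

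For $0\leq b\leq k$, let $\mathbf h_b$ be the list consisting of the functions $e_a$, with $0\leq a\leq k$ and $a\neq b$, followed by $1,x,\dots,x^{K-1}$. Expanding the numerator of \eqref{R}, we have
\begin{equation}\label{expand}
R_k=\sum_{b=0}^k(-1)^{k-b}\,\frac{[\hat{\mathbf h}_b]}{[\mathbf h_b]}\cdot\frac{[\mathbf h_b]}{[\mathbf h_k]},
\qquad
\bigg|\frac{[\mathbf h_b]}{[\mathbf h_k]}\bigg|=\binom kb\bigg|\frac{Q_I(z_b)}{Q_I(z_k)}\bigg|,
\end{equation}
where the second equality follows from \eqref{CV}. By \eqref{inverse} and Cramer's rule,
\[
[\hat{\mathbf h}_b]=L^p\,\frac{\det G^{(b)}}{\det G},
\]
where $G^{(b)}$ is obtained from $G$ by replacing the columns in $I$ with the values of the functions $\mathbf h_b$ on $\lambda$.

The span of $\mathbf h_b$ consists of the functions $P(x)/\prod_{a\neq b}(z_a-x)$, where $P$ is a polynomial of degree less than $p$. Let
\[
E(x)=\frac{Q_I(x)}{\prod_{a\neq b}(z_a-x)}.
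\]
For non-real $y$, the function
\[
\frac1{x-y}-\frac{E(x)}{E(y)\,(x-y)}
\]
belongs to this span; here $1/E(y)=0$ at the poles of $E$. Since
\[
\varphi(x-\lambda_l)=\frac{\rmi}{x-\lambda_l+\rmi c}-\frac{\rmi}{x-\lambda_l-\rmi c},
\]
we can use this fact, with $y=\lambda_l\mp\rmi c$, to perform column operations in $G^{(b)}$. As $E$ vanishes on $\lambda_I$, they annihilate the block with rows in $I$ and columns in $\bar I$. Conjugating the block $\bar I\times\bar I$ by the diagonal matrix with entries $E(\lambda_j)$, we arrive at
\begin{equation}\label{schur}
\frac{[\hat{\mathbf h}_b]}{[\mathbf h_b]}
=\prod_{j\in I}\frac L{D_j}\cdot\frac{\det_{\bar I}\big(1-D^{-1}B^{(b)}\big)}{\det\big(1-D^{-1}B\big)},
\end{equation}
where
\[
B^{(b)}_{jl}=\frac{\rmi\,P_-(\lambda_l)}{\lambda_j-\lambda_l+\rmi c}-\frac{\rmi\,P_+(\lambda_l)}{\lambda_j-\lambda_l-\rmi c},
\qquad P_\pm(x)=\frac{E(x)}{E(x\pm\rmi c)}.
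\]

For real $x$ we have $|Q_I(x)/Q_I(x\pm\rmi c)|\leq1$. The remaining factors of $P_-$ and $P_+$ telescope, respectively, to
\[
\frac{z_{k+1}-x}{z_0-x}\cdot\frac{z_b-x}{z_{b+1}-x}
\qquad\text{and}\qquad
\frac{z_{-1}-x}{z_{b-1}-x}\cdot\frac{z_b-x}{z_k-x},
\]
where the first factor of the last product is $1$ if $b=0$. Since $|z_a-x|$ increases with $a\geq0$, we get $|P_\pm(x)|\leq1+(k+1)c/\eta$.

The matrix with entries
\[
\frac{1}{\sqrt{D_jD_l}}\,\frac{\rmi}{\lambda_j-\lambda_l+\rmi c}
=\frac{1}{\sqrt{D_jD_l}}\int_0^\infty\rme^{-ct+\rmi t(\lambda_j-\lambda_l)}\,\rmd t
\]
is positive semidefinite. Its trace is at most $M/c$, because $D_j\geq L$. The same holds for its complex conjugate and for their principal submatrices. The inequality $|\det(1-A)|\leq\exp\|A\|_1$, with the trace norm, now gives
\[
\big|\det\nolimits_{\bar I}\big(1-D^{-1}B^{(b)}\big)\big|\leq\exp\Big(\frac{2M}c+\frac{2M(k+1)}\eta\Big).
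\]
The matrix $D^{-1/2}BD^{-1/2}$ is the sum of the two positive semidefinite matrices just considered. Its eigenvalues do not exceed the row sums of $D^{-1}B$, which are at most the number $q$ in \eqref{q}. Hence
\[
\det\big(1-D^{-1}B\big)\geq\exp\Big(-\frac{2M}{c(1-q)}\Big).
\]
We substitute these bounds in \eqref{schur} and \eqref{expand}. Since $|Q_I(z_b)/Q_I(v)|\leq\prod_j\omega(x_j)$, this proves \eqref{first}.

Next, $|e_a(x)|\leq c/|v-x|$ for $a\geq0$. Moreover, each pair of variables occurs in at most one factor $f$ of a given term of \eqref{gamma}, and
\[
|f(x_j,x_l)|\,\frac{(x_j-x_l)^2}{(x_j-x_l)^2+c^2}=\bigg(\frac{(x_j-x_l)^2}{(x_j-x_l)^2+c^2}\bigg)^{1/2}.
\]
The sum \eqref{gamma} has at most $3^p$ terms, and $k!\leq k^k$. Therefore
\begin{equation}\label{gammabound}
|\gamma_k(x)|\,\Delta(x)\leq3^p\,\Delta(x)^{1/2}\max_{|J|=k}\,\prod_{j\in J}\omega(x_j).
\end{equation}
In view of \eqref{first}, and because $\omega\geq1$, it remains to show that
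\begin{equation}\label{last}
\Delta(x)^{1/2}\prod_{j=1}^p\omega(x_j)^2\leq C^p.
\end{equation}

Let $n_r$ be the number of points $x_j$ in the interval $\Re v+c\,[r,r+1)$, $r\in\mathbb Z$. On this interval,
\[
2\log\omega\leq\ell_r=2\log\Big(1+\frac{C_1k}{1+|r|}\Big),
\]
where $C_1$ depends only on $c$ and $\eta$. Two points in the same interval contribute a factor at most $2^{-1/2}$ to $\Delta^{1/2}$, and all other factors are at most $1$. So the logarithm of the left-hand side of \eqref{last} is at most
\[
\sum_{r:\,n_r\geq1}\Big(n_r\ell_r-\frac{\log2}4\,n_r(n_r-1)\Big)\leq C_2\sum_{r:\,n_r\geq1}\big(1+\ell_r^2\big),
\]
with an absolute constant $C_2$. At most $p$ intervals are occupied, and
\[
\sum_{r\in\mathbb Z}\ell_r^2\leq8\int_0^\infty\log^2\Big(1+\frac{C_1k}t\Big)\rmd t
=8C_1k\int_0^\infty\log^2\Big(1+\frac1t\Big)\rmd t .
\]
The last integral is finite. This proves \eqref{last}, and with it the proposition.

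\section{The impenetrable gas and the first correction}\label{appb}

Here $K=1$, and $S$ is the Stieltjes transform \eqref{S}. We write $\rho_0=\int\rho(\rmd x)$ and $\rho_1=\int x\,\rho(\rmd x)$.

\begin{proposition}\label{strong}
Let $\rho$ have compact support and let $\Im v>0$. As $c\to\infty$,
\begin{equation}\label{expansion}
\Phi[\rho](v)=\Big(1-\frac{2\rho_0}c\Big)\Phi_\infty(v)-\frac2c\,(\rho_0v-\rho_1)\,S'(v)+O(c^{-2}),
\end{equation}
where $\Phi_\infty=S-2\rmi\,(S^2+\rho_0S')$.
\end{proposition}

If $\rho$ has a smooth density, with Hilbert transform $\mathcal H\rho(x)=\pi^{-1}\,\mathrm{p.v.}\!\int\rho(y)\,\rmd y/(x-y)$, then $S(x+\rmi0)=\pi(\mathcal H\rho-\rmi\rho)$, and
\[
-\frac1\pi\Im\Phi_\infty(x+\rmi0)=\rho-2\pi\big(\rho^2-(\mathcal H\rho)^2\big)+2\rho_0\,(\mathcal H\rho)' .
\]
This is the loss functional of the impenetrable gas obtained in \cite{BDD}.

\begin{proof}
Let $\rho$ be supported in $[-\Lambda,\Lambda]$. We first check that the terms of \eqref{Phi} with $k\geq2$ contribute $O(c^{-3})$. For $c\geq1$ we have $\omega\leq Ckc$, and on the support $\Delta^{1/2}\leq(2\Lambda/c)^{p(p-1)/2}$. By \eqref{first} and \eqref{gammabound}, the $k$-th term is at most
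\[
(Ck)^{2p}\,c^{\,p-1}\,(2\Lambda/c)^{p(p-1)/2},\qquad p=k+1,
\]
with $C$ independent of $c$. The sum of these bounds over $p\geq4$ converges for $c>2\Lambda$. Each of them, multiplied by $c^3$, is a nonincreasing function of $c$. Hence their sum is $O(c^{-3})$.

For $k=2$, a direct calculation gives $e_a*\mathbf 1_1-\mathbf 1_1*e_a=e_a*e_a$. Together with \eqref{gamma2} and Lemma \ref{adjacent}, this yields
\[
\gamma_2=2\,(e_0-e_1)*e_1*e_1=4\prod_{j=1}^3e_0(x_j)-4\prod_{j=1}^3e_1(x_j)=O(c^3).
\]
Since $\Delta=O(c^{-6})$, the bound \eqref{first} shows that $T_2=O(c^{-2})$. So this term also contributes $O(c^{-3})$.

It remains to expand \eqref{second}. For $x$ and $y$ in the support, $\varphi(x-y)=2/c+O(c^{-3})$ and $\hat u=O(c)$. Thus \eqref{dress} gives
\[
\hat u(x)-\hat u(y)=\frac{u(x)-u(y)}{1+2\rho_0/c}+O(c^{-2})
=\Big(1-\frac{2\rho_0}c\Big)\frac{\rmi c\,(x-y)}{(v-x)(v-y)}+O(c^{-1}).
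\]
Up to $O(c^{-2})$, the expression \eqref{second} is therefore equal to
\[
\rmi\iint\Big(\frac1{v-x}-\frac1{v-y}\Big)^2
\Big(1-\frac{2\rho_0}c+\frac{2v-x-y}{\rmi c}\Big)\rho(\rmd x)\rho(\rmd y).
\]
Expanding the square, we find that this equals
\[
-2\rmi\Big(1-\frac{2\rho_0}c\Big)\big(S^2+\rho_0S'\big)-\frac2c\big(\rho_0S+(\rho_0v-\rho_1)S'\big).
\]
Adding the first term $S$, we obtain \eqref{expansion}.
\end{proof}

\end{document}
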